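\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{{\sharp\sharp}}
\newcommand{\wR}{\widehat{R}}

\title{Module maps on duals of Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a $C^*$-algebra acting nondegenerately on a Hilbert space. We give a necessary and sufficient condition on the closed right ideals of $A$ for every bounded module map on the dual $H^\sharp$ of every Hilbert $A$-module $H$ to be implemented by an element of $K(H)''$. Lin's isomorphism $B(H^\sim)\cong K(H)^{**}$ is the case in which the coefficient algebra is a second dual. In the universal representation the condition means that all Hilbert $A$-modules are reflexive, and it can be tested on maximal right ideals. It holds for every separable $A$, and then $B(H^\sharp)$ is the algebra of right multipliers of $K(H)$. We also show that the reflexivity criterion conjectured by Frank, Manuilov and Troitsky fails as stated, prove a corrected form for all $C^*$-algebras, and deduce that a unital simple $C^*$-algebra with a tracial state is $C^*$-reflexive unless it is a ${\rm II}_1$ factor.
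\end{abstract}

\section{Introduction}

Modules with an inner product in a $C^*$-algebra go back to Kaplansky \cite{Kap} and Paschke \cite{Pa1}, and have been a standard tool since the work of Kasparov \cite{Ka}. Many of their peculiarities come from the failure of the Riesz representation theorem. If $H$ is a Hilbert module over a $C^*$-algebra $A$, the module $H^\sharp$ of bounded module maps from $H$ to $A$ is usually larger than $H$, and is usually not a Hilbert module.

Several algebras of module maps have nevertheless been located inside the second dual of the $C^*$-algebra $K(H)$ of compact module maps. The adjointable maps on $H$ are the multipliers of $K(H)$ (\cite{Ka}), and the bounded module maps are its left multipliers (\cite{Lin91}). Let $H\bullet A^{**}$ be the extension of $H$ to a Hilbert $A^{**}$-module, and let $H^\sim=(H\bullet A^{**})^\sharp$. The main theorem of Lin's paper \cite{Lin} says that the natural normal homomorphism
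\begin{equation}\label{eLin}
\Psi:K(H)^{**}\to B(H^\sim)
\end{equation}
is an isomorphism. This can also be approached through the linking algebra; see \cite{Sch} and Section 8.5 of \cite{BLM}.

In \eqref{eLin} the coefficients are enlarged all the way to $A^{**}$ before the dual is taken. We ask how much of this enlargement is needed. For a $C^*$-algebra $C$ with $A\subset C\subset A^{**}$, the dual $(H\bullet C)^\sharp$ is a subspace of $H^\sim$, and the statement corresponding to Lin's theorem is that $\Psi$ induces an isometric isomorphism
\begin{equation}\label{eMain}
\{t\in K(H)^{**}:\Psi(t)(H\bullet C)^\sharp\subset (H\bullet C)^\sharp\}\ \cong\ B\big((H\bullet C)^\sharp\big).
\end{equation}
When $C$ is not a von Neumann algebra, neither self-duality nor weak* compactness is available to prove this.

Our answer involves only right ideals. Every closed right ideal $R$ of $C$ is contained in a largest closed right ideal $\wR$ to which all bounded module maps $R\to C$ extend uniquely. We prove that \eqref{eMain} holds for every $H$ if each $\wR$ lies in the weak closure of $R$ (Theorem \ref{Tinter}). This is automatic for $C=A^{**}$, which gives Lin's theorem. In fact we work with an arbitrary $C^*$-algebra in an arbitrary faithful representation, and show that this condition is necessary and sufficient for the corresponding statement about all Hilbert modules over that algebra (Theorem \ref{Tmain}).

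At the other end of the range, $C=A$, the question turns out to be the reflexivity problem. Paschke \cite{Pa2} showed that $H\subset H^\dd\subset H^\sharp$, and $H$ is called reflexive if $H=H^\dd$. The algebra $A$ is called $C^*$-reflexive if all its countably generated Hilbert modules are reflexive. Infinite-dimensional von Neumann algebras are not $C^*$-reflexive (see \cite{Pa1}, \cite{Fr}). The unitized compact operators are (\cite{Tr1}), and so are the separable unital commutative algebras (\cite{Mi}, \cite{Tr2}, \cite{FMT1}). The strongest result that we know of is the criterion of Frank, Manuilov and Troitsky \cite{FMT}: a unital commutative $A$ fails to be $C^*$-reflexive exactly when it contains, canonically, the product of a sequence of mutually orthogonal nonzero ideals. They conjectured that the same criterion is valid without commutativity.

We show that \eqref{eMain} holds with $C=A$ for all $H$ if and only if all Hilbert $A$-modules are reflexive, and that this happens if and only if the modular maximal right ideals of $A$ are reflexive (Theorem \ref{Tall}). For countably generated modules, the criterion of \cite{FMT} fails in general (Example \ref{EFMT}). It becomes true for every $C^*$-algebra once ideals are replaced by right ideals, and bounded sequences by bounded columns (Theorem \ref{Tcount}). It follows that for \emph{every separable} $C^*$-algebra $A$ and \emph{every} Hilbert $A$-module $H$,
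\[
H^\dd=H\quad\text{and}\quad B(H^\sharp)\cong RM(K(H))\subset K(H)^{**},
\]
where $RM$ denotes right multipliers (Corollary \ref{Csep}). So in the separable case no enlargement of the coefficients is needed. Separability cannot be relaxed to density $\aleph_1$, and for $A=\ell^\infty/c_0$ the statement is independent of ZFC (Example \ref{Ecomm}). In the last section we show that ${\rm II}_1$ factors are the only unital simple $C^*$-algebras with a tracial state that are not $C^*$-reflexive.

The main step is Lemma \ref{Lkey}. It uses the noncommutative Lusin theorem to transfer a functional on $H^\sharp$ to the dual of a right ideal, much as Baer's criterion reduces injectivity to ideals. We do not use \eqref{eLin} in the proofs.

\section{Duals}

Module maps are linear and commute with the right action. Square brackets denote closed linear spans. For a Banach module $V$, we write $B(V)$ for the algebra of bounded module maps on $V$.

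\begin{df}\label{Dset}
Let $A\subset B(X)$ be a $C^*$-algebra acting nondegenerately on a Hilbert space $X$, and let $M=A''$. For a Hilbert $A$-module $H$ put $Y=H\otimes_AX$, and regard $x\in H$ as the operator $v\mapsto x\otimes v$ from $X$ to $Y$. Then
\[
\la x,y\ra=x^*y,\qquad [HX]=Y,\qquad K(H)=[HH^*]\subset B(Y).
\]
Put $N=K(H)''$. We fix an increasing approximate identity $\{E_\lambda\}$ for $K(H)$. It converges strongly to $1_Y$. The linking algebra
\[
L=\begin{pmatrix}A&H^*\\ H&K(H)\end{pmatrix}
\]
acts nondegenerately on $X\oplus Y$, and the diagonal corners of $L''$ are $M$ and $N$.
\end{df}

The first lemma is a spatial form of Theorem 2.8 of \cite{Pa1}.

\begin{lem}\label{Lspatial}
Let $Z$ be a Hilbert space and let $S:H\to B(X,Z)$ be a bounded module map with $S(H)^*S(H)\subset M$. There is a unique $s\in B(Y,Z)$ such that $S(x)=sx$ for all $x\in H$, and $\|s\|=\|S\|$.
\end{lem}

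\begin{proof}
Assume that $\|S\|=1$. Since $\|x(x^*x+\epsilon)^{-1/2}\|\le1$ for all $\epsilon>0$, we have $S(x)^*S(x)\le x^*x$. Given $x_1,\dots,x_n\in H$, put $m_{ij}=x_i^*x_j-S(x_i)^*S(x_j)\in M$. Taking $x=\sum x_ia_i$, we get $\sum a_i^*m_{ij}a_j\ge0$ for all $a_i\in A$, and hence for all $a_i\in M$ by the Kaplansky density theorem. So the matrix $(m_{ij})$ is positive (IV.3.2 of \cite{Tak}). This says that $\sum x_iv_i\mapsto\sum S(x_i)v_i$ is a well-defined contraction on a dense subspace of $Y$.
\end{proof}

\begin{df}\label{Ddual}
By Lemma \ref{Lspatial}, the bounded module maps $H\to A$ are the maps $x\mapsto\xi^*x$ with $\xi$ in
\[
H^\sharp=\{\xi\in B(X,Y):\xi^*H\subset A\},
\]
and the norm of such a map is $\|\xi\|$. With this conjugate-linear identification, $H^\sharp$ is a right Banach $A$-module containing $H$. For $\xi\in H^\sharp$ we have $E_\lambda\xi\in H$, because $xy^*\xi\in HA$ for $x,y\in H$. Also $E_\lambda\xi\to\xi$ strongly. Hence $H^\sharp\subset L''$. In particular $\xi^*\zeta\in M$ and $\xi\zeta^*\in N$ for $\xi,\zeta\in H^\sharp$.

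Let $H^\dd$ be the space of bounded module maps $F:H^\sharp\to A$. For such an $F$, let $\eta_F\in H^\sharp$ be the element with $F(x)=\eta_F^*x$ for all $x\in H$. The module $H$ is \emph{reflexive} if every $F$ has the form $\xi\mapsto y^*\xi$ with $y\in H$. This does not depend on the representation of $A$.
\end{df}

The next lemma is Proposition 2.1 of \cite{Pa2}. We include a short version of Paschke's argument, which needs no unit. It shows that $H$ is reflexive if and only if $\eta_F\in H$ for all $F\in H^\dd$.

\begin{lem}\label{LPa}
Let $V$ be a submodule of $H^\sharp$ containing $H$, and let $F:V\to A$ be a bounded module map. Then $\|F\|=\|F|_H\|$.
\end{lem}

\begin{proof}
Write $F(x)=\eta^*x$ for $x\in H$. Let $\xi\in V$ with $\|\xi\|\le1$. For $x\in H$, the element $(1-2\xi\xi^*)x$ belongs to $V$ and has norm at most $\|x\|$. Applying $F$ gives $\|\eta-2\xi F(\xi)^*\|\le\|F\|$. Hence
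\[
\|F(\xi)\|^2=\|F(\xi F(\xi)^*)\|\le\|F\|\,(\|F\|+\|\eta\|)/2 .
\]
Taking the supremum over $\xi$, we obtain $\|F\|\le\|\eta\|$.
\end{proof}

\begin{prop}\label{Pkappa}
For each $T\in B(H^\sharp)$ there is a unique $\kappa(T)\in N$ such that $\kappa(T)x=Tx$ for all $x\in H$. The map $\kappa:B(H^\sharp)\to N$ is a linear isometry. For $x\in H$, the functional $F_x(\xi)=x^*T\xi$ belongs to $H^\dd$, and $\eta_{F_x}=\kappa(T)^*x$.
\end{prop}

\begin{proof}
Lemma \ref{Lspatial} gives $t\in B(Y)$ with $tx=Tx$ on $H$ and $\|t\|\le\|T\|$. Since $txy^*=(Tx)y^*\in N$, we have $tE_\lambda\in N$, so $t\in N$. For $y\in H$ we have $F_x(y)=x^*ty$, so $\eta_{F_x}=t^*x$. Lemma \ref{LPa} then gives $\|x^*T\xi\|\le\|t\|\|x\|\|\xi\|$ for all $x\in H$ and $\xi\in H^\sharp$. Thus $\|T\|\le\|t\|$.
\end{proof}

\begin{df}\label{DPhi}
Put $N_H=\{t\in N:tH^\sharp\subset H^\sharp\}$, and define a homomorphism
\[
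\Phi:N_H\to B(H^\sharp),\qquad\Phi(t)\xi=t\xi .
\]
Since $\kappa(\Phi(t))=t$, the map $\Phi$ is isometric. The question is when it is surjective.
\end{df}

We need the following known fact to connect this setting with \eqref{eLin}.

\begin{lem}\label{Luniv}
If $A$ acts in its universal representation, so that $M=A^{**}$, then $N=K(H)^{**}$ canonically.
\end{lem}

\begin{proof}
By the Kaplansky density theorem, restriction $N_*\to K(H)^*$ is isometric. We show that it is onto. Let $\omega\in K(H)^*$ and $x_i,y_i\in H$. The functional $f(a)=\omega(y_1ay_2^*)$ lies in $A^*=M_*$. So
\[
k\mapsto\omega(y_1x_1^*kx_2y_2^*)=f(x_1^*kx_2)
\]
extends normally to $N$. By linearity and norm approximation, so does $\omega(E_\lambda\,\cdot\,E_\lambda)$. These functionals converge to $\omega$ in norm.
\end{proof}

\begin{df}\label{Dbullet}
Let $A\subset C\subset M=A^{**}$, where $C$ is a $C^*$-algebra. The extension of $H$ to a Hilbert $C$-module is $H\bullet C=[HC]\subset B(X,Y)$. It gives rise to the same space $Y$. Since $K(H)\subset K(H\bullet C)\subset N$, we have
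\[
K(H\bullet C)''=K(H)^{**},\qquad (H\bullet C)^\sharp=\{\xi\in B(X,Y):\xi^*H\subset C\}.
\]
In particular $H^\sim=\{\xi:\xi^*H\subset A^{**}\}$, with inner product $\xi^*\zeta$. It is invariant under left multiplication by $K(H)^{**}$. This action is normal and extends that of $K(H)$, so it is the map $\Psi$ of \eqref{eLin}.
\end{df}

\section{Isomorphism of $B(H^\sharp)$ and $N_H$}

\begin{df}\label{Dhat}
Let $R$ be a closed right ideal of $A$, regarded as a Hilbert $A$-module. Let $q=q_R\in M$ be the projection onto $[RX]$, so that the weak closure of $R$ is $qM$. Here $Y=qX$, and $R^\sharp$ consists of the $\xi\in qM$ with $\xi^*R\subset A$. It contains $q$ and $qA$. Define
\[
\wR=\{G(q)^*:G\in R^\dd\}\subset A .
\]
\end{df}

\begin{lem}\label{Lhat}
{\rm (a)} $\wR$ is a closed right ideal containing $R$. For $h\in\wR$ there is a unique $G_h\in R^\dd$ with $G_h(q)=h^*$, and
\begin{equation}\label{ehat}
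G_h(qa)=h^*a\quad(a\in A),\qquad \|G_h\|=\|qh\|=\|h\|.
\end{equation}
The module $R$ is reflexive if and only if $\wR=R$.

{\rm (b)} If $J\supset R$ is a closed right ideal, then $\wR\subset\widehat J$.

{\rm (c)} $\wR$ is the largest closed right ideal $J\supset R$ such that every bounded module map $R\to A$ has a unique extension to a bounded module map $J\to A$.
\end{lem}

\begin{proof}
(a) Let $G\in R^\dd$ and $h=G(q)^*$. Then $G(qa)=h^*a$ for $a\in A$, so $\eta_G=qh$. By Lemma \ref{LPa}, $\|h\|\le\|G\|=\|qh\|\le\|h\|$. Thus $G\mapsto h$ is a conjugate-linear isometry. It sends $a^*G$ to $ha$, and it sends the functional $\xi\mapsto r^*\xi$ to $r$ for $r\in R$. All the assertions follow.

(b) For $h\in\wR$, the functional $\xi\mapsto G_h(q\xi)$ belongs to $J^\dd$ and takes the value $h^*$ at $q_J$.

(c) For $\xi\in R^\sharp$, the map $h\mapsto G_h(\xi)^*$ extends $r\mapsto\xi^*r$ to $\wR$. The extension is unique by Lemma \ref{LPa}, since $h\mapsto qh$ identifies $\wR$ isometrically with a submodule of $R^\sharp$ containing $R$.

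Conversely, suppose that $J$ has the stated property, and let $f_\xi:J\to A$ be the extension of $r\mapsto\xi^*r$. The map $\xi\mapsto f_\xi$ is bounded by the open mapping theorem. By uniqueness, $f_{\xi a}=a^*f_\xi$ and $f_q$ is the inclusion. So for $h\in J$, the formula $G(\xi)=f_\xi(h)^*$ defines an element of $R^\dd$ with $G(q)=h^*$.
\end{proof}

We use the noncommutative Lusin theorem in the following form (Theorem 2.7.3 of \cite{Ped}). \emph{Let $L$ be a nondegenerate $C^*$-algebra of operators, let $\xi\in L''$, and let $p_0\in L''$ be a nonzero projection. Then there are a nonzero projection $p\le p_0$ in $L''$ and an element $l\in L$ with $lp=\xi p$.}

\begin{lem}\label{Lkey}
Let $F\in H^\dd$ and $\xi\in H^\sharp$, and put $d=F(\xi)-\eta_F^*\xi\in M$. For every nonzero projection $p_0\in M$ there are a nonzero projection $p\le p_0$ in $M$, a closed right ideal $R$ of $A$ and an element $h\in\wR$ such that
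\[
pR=0\quad\text{and}\quad h^*p=dp .
\]
If $H$ is countably generated, $R$ can be taken to be countably generated.
\end{lem}

\begin{proof}
Apply the Lusin theorem to the linking algebra $L$, the element $\xi$ and the projection $p_0\oplus0$. The resulting projection $p$ lies in the corner $M$. The lower left entry $y\in H$ of $l$ satisfies $yp=\xi p$. Put
\[
\zeta=\xi-y\in H^\sharp,\qquad R=[\zeta^*H]\subset A .
\]
Then $R$ is a closed right ideal, countably generated if $H$ is. Since $\zeta p=0$, we have $pR=0$. Since $\zeta^*Y\subset[RX]$, we have $\zeta q_R=\zeta$.

If $g\in R^\sharp$, then $(\zeta g)^*H\subset g^*R\subset A$, so $\zeta g\in H^\sharp$. Therefore $G(g)=F(\zeta g)$ defines an element of $R^\dd$, and $h=G(q_R)^*=F(\zeta)^*$ belongs to $\wR$. Finally,
\[
h^*p=F(\xi)p-\eta_F^*yp=F(\xi)p-\eta_F^*\xi p=dp.\qedhere
\]
\end{proof}

\begin{thm}\label{Tmain}
Let $A\subset B(X)$ be a nondegenerate $C^*$-algebra. The following are equivalent.
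\begin{enumerate}
\item[\rm(1)] For every Hilbert $A$-module $H$, the map $\Phi$ is an isometric isomorphism of $\{t\in K(H)'':tH^\sharp\subset H^\sharp\}$ onto $B(H^\sharp)$.
\item[\rm(2)] For every Hilbert $A$-module $H$, the isometry $\kappa:B(H^\sharp)\to K(H)''$ is multiplicative.
\item[\rm(3)] For every closed right ideal $R$ of $A$, the ideal $\wR$ is contained in the weak closure of $R$.
\item[\rm(4)] For every Hilbert $A$-module $H$, we have $F(\xi)=\eta_F^*\xi$ for all $F\in H^\dd$ and $\xi\in H^\sharp$.
\end{enumerate}
The same equivalence holds if $H$ and $R$ are required to be countably generated throughout.
\end{thm}

\begin{proof}
Each step below applies to both versions of the statement.

$(3)\Rightarrow(4)$. Suppose that $d=F(\xi)-\eta_F^*\xi\ne0$, and let $p_0$ be the support projection of $d^*d$. Take $p$, $R$ and $h$ from Lemma \ref{Lkey}. Since $0\ne p\le p_0$, we have $h^*p=dp\ne0$. But $h$ is in the weak closure of $R$ and $pR=0$, so $ph=0$. This is a contradiction.

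$(4)\Rightarrow(1)$. Let $T\in B(H^\sharp)$ and $t=\kappa(T)$. By Proposition \ref{Pkappa} and (4), $x^*T\xi=x^*t\xi$ for all $x\in H$ and $\xi\in H^\sharp$. Hence $T\xi=t\xi$. So $t\in N_H$ and $\Phi(t)=T$.

$(1)\Rightarrow(2)$. In this case $\kappa=\Phi^{-1}$.

$(2)\Rightarrow(3)$. Let $h\in\wR$ and $q=q_R$. We must show that $(1-q)h=0$. Replacing $h$ by $hh^*$, we may assume that $h\ge0$. Put $J=[hA]$ and $H=R\oplus J$. On $H^\sharp=R^\sharp\oplus J^\sharp$ define bounded module maps
\[
T(\xi\oplus\zeta)=0\oplus hG_h(\xi),\qquad T'(\xi\oplus\zeta)=qh\zeta\oplus0 .
\]
The second is well defined because $h\zeta\in A$. By \eqref{ehat}, $\kappa(T)$ is the operator $v\oplus w\mapsto0\oplus h^2v$ on $qX\oplus q_JX$. For $x=0\oplus h\in H$ we have $T'x=qh^2\oplus0$, and so
\[
\kappa(TT')x=0\oplus h^4,\qquad\kappa(T)\kappa(T')x=0\oplus h^2qh^2 .
\]
By (2), $h^2(1-q)h^2=0$. Hence $(1-q)h=0$.
\end{proof}

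We can now extend \eqref{eLin} to coefficient algebras between $A$ and $A^{**}$.

\begin{thm}\label{Tinter}
Let $A\subset C\subset A^{**}$ be $C^*$-algebras and let $H$ be a Hilbert $A$-module. Then $\kappa$ is a linear isometry of $B((H\bullet C)^\sharp)$ into $K(H)^{**}$.

Suppose that, for every closed right ideal $R$ of $C$, the right ideal $\wR$ of $C$ lies in the weak* closure of $R$ in $A^{**}$. If $H$ is countably generated, it suffices to assume this for countably generated $R$. Then $\Psi$ induces an isometric isomorphism
\[
\{t\in K(H)^{**}:\Psi(t)(H\bullet C)^\sharp\subset(H\bullet C)^\sharp\}\ \cong\ B((H\bullet C)^\sharp).
\]
The hypothesis is satisfied in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $C=A^{**}$, where the conclusion is $K(H)^{**}\cong B(H^\sim)$;
\item[\rm(b)] $H$ is countably generated and $C$ contains the range projections of its positive elements, for example when $C$ is the enveloping Borel algebra of $A$;
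\item[\rm(c)] $C$ is separable, or $H$ is countably generated and $C$ has no subspace isomorphic to $\ell^\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Definition \ref{Dbullet}, the first two assertions follow from Proposition \ref{Pkappa} and Theorem \ref{Tmain}, applied to the Hilbert $C$-module $H\bullet C$.

A countably generated closed right ideal of $C$ has the form $[cC]$ with $c\ge0$. So in cases (a) and (b) the projection $q=q_R$ belongs to $C$. For $h\in\wR$, apply \eqref{ehat} with $a=(1-q)h\in C$. This gives $h^*(1-q)h=G_h(0)=0$, as required. In case (c) we have $\wR=R$ by Corollary \ref{Csep} below, whose proof does not use the present theorem.
\end{proof}

\begin{rem}
By Theorem \ref{Tmain}, the hypothesis on $C$ is necessary if the conclusion is wanted for all Hilbert $C$-modules. We do not claim that it is necessary for the modules $H\bullet C$ alone, except when $C=A$.
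\end{rem}

\section{Reflexivity of $H$}

In this section $A$ acts in its universal representation. Thus $M=A^{**}$, $N=K(H)^{**}$ and $\Phi(t)=\Psi(t)|_{H^\sharp}$. Recall that
\[
RM(K(H))=\{t\in K(H)^{**}:K(H)t\subset K(H)\}.
\]

\begin{lem}\label{LDini}
Let $\eta\in H^\sharp$ and $c\in A$. If $\varphi(c)=\varphi(\eta^*\eta)$ for every pure state $\varphi$ of $A$, then $\eta\in H$.
\end{lem}

\begin{proof}
Put $c_\lambda=c-\eta^*E_\lambda\eta\in A$. For each pure state $\varphi$, the net $\varphi(c_\lambda)$ decreases to $0$. So $\{c_\lambda\}$ is a decreasing net of positive elements. The function $\psi\mapsto\lim_\lambda\psi(c_\lambda)$ on the quasi-state space of $A$ is affine and upper semicontinuous. It attains its maximum at an extreme point, so it is zero. By Dini's theorem $\|c_\lambda\|\to0$. Hence $c=\eta^*\eta$ and $\|\eta-E_\lambda\eta\|^2\le\|c_\lambda\|\to0$. Since $E_\lambda\eta\in H$, the lemma follows.
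\end{proof}

\begin{prop}\label{PRM}
If $H$ is reflexive, then $N_H=RM(K(H))$, and $\Phi$ maps this algebra onto $B(H^\sharp)$.
\end{prop}

\begin{proof}
An element $t\in N$ is a right multiplier if and only if $t^*H\subset H$. This condition implies $tH^\sharp\subset H^\sharp$. Conversely, let $T\in B(H^\sharp)$ and $t=\kappa(T)$. By reflexivity and Proposition \ref{Pkappa}, $t^*x=\eta_{F_x}\in H$ and $x^*T\xi=x^*t\xi$ for all $x\in H$ and $\xi\in H^\sharp$. So $t$ is a right multiplier and $T=\Phi(t)$.
\end{proof}

For a pure state $\varphi$, put $R_\varphi=\{a\in A:\varphi(aa^*)=0\}$. These are the modular maximal right ideals of $A$ (3.13.6 of \cite{Ped}).

\begin{thm}\label{Tall}
For a $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item[\rm(1)] For every Hilbert $A$-module $H$, each bounded module map on $H^\sharp$ is the restriction of $\Psi(t)$ for some $t\in K(H)^{**}$.
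\item[\rm(2)] For every Hilbert $A$-module $H$, $\Psi$ induces an isometric isomorphism of $RM(K(H))$ onto $B(H^\sharp)$.
\item[\rm(3)] Every Hilbert $A$-module is reflexive.
\item[\rm(4)] $R_\varphi$ is reflexive for every pure state $\varphi$.
\item[\rm(5)] There is no proper closed right ideal $R$ such that every bounded module map $R\to A$ extends uniquely to a bounded module map $A\to A$.
\end{enumerate}
Conditions {\rm(1)--(3)} remain equivalent if $H$ is required to be countably generated throughout.
\end{thm}

\begin{proof}
$(3)\Rightarrow(2)$ is Proposition \ref{PRM}, and $(2)\Rightarrow(1)$ is clear. If (1) holds and $F\in H^\dd$, then $\eta_F^*\eta_F=F(\eta_F)\in A$ by Theorem \ref{Tmain}. Lemma \ref{LDini} gives $\eta_F\in H$, so (3) holds. These three steps also apply to countably generated modules.

$(3)\Rightarrow(5)$. By Lemma \ref{Lhat}(c), such an ideal would satisfy $\wR=A\ne R$.

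$(5)\Rightarrow(4)$. By maximality, $\widehat{R_\varphi}$ is $R_\varphi$ or $A$. Condition (5) and Lemma \ref{Lhat}(c) exclude the second possibility.

$(4)\Rightarrow(3)$. Let $F\in H^\dd$, $\eta=\eta_F$ and $d=F(\eta)-\eta^*\eta$. Let $\varphi$ be a pure state. Its support $p_0$ is a minimal projection of $A^{**}$, and $R_\varphi=\{a\in A:p_0a=0\}$. Apply Lemma \ref{Lkey} with $\xi=\eta$. By minimality $p=p_0$, so $R\subset R_\varphi$. By Lemma \ref{Lhat}(b) and (4), $h\in\wR\subset R_\varphi$. Hence $dp_0=h^*p_0=0$, and $\varphi(d)=0$. Lemma \ref{LDini}, with $c=F(\eta)$, shows that $\eta\in H$.
\end{proof}

\begin{rem}
(a) When these conditions fail, one has to enlarge the module. By Theorem 2.4 of \cite{Pa2}, $H^\dd$ is a Hilbert $A$-module in its operator norm. By Lemma \ref{LPa} its dual is $H^\sharp$, so it is reflexive. Proposition \ref{PRM} therefore gives $B(H^\sharp)\cong RM(K(H^\dd))$ for all $A$ and $H$.

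(b) Lin proves in Section 5 of \cite{Lin} that the unit ball of $H$ is closed in $H^\sim$ for the topology given by the seminorms $\xi\mapsto\|\la\xi,\zeta\ra\|$, $\zeta\in H^\sim$. In fact $H$ itself is closed. If a possibly unbounded net in $H$ converges to $\xi$, then $\xi^*H\subset A$. Taking $\zeta=\xi$ next gives $\xi^*\xi\in A$, and Lemma \ref{LDini} applies.
\end{rem}

\section{A criterion for countably generated modules}

\begin{df}\label{Dsum}
Let $\{R_k\}_{k\in\N}$ be nonzero closed right ideals of $A$ with $R_k^*R_l=0$ for $k\ne l$. The closure of $\sum_kR_k$ is the Hilbert module direct sum $\bigoplus_kR_k$. The \emph{column product} $P$ of the $R_k$ is the module of sequences $(r_k)$ with $r_k\in R_k$ and
\[
\|(r_k)\|^2=\sup_n\Big\|\sum_{k\le n}r_k^*r_k\Big\|<\infty .
\]
In any faithful nondegenerate representation of $A$, the map sending $(r_k)$ to the strongly convergent sum $\sum_kr_k$ is an isometric module map. We identify $P$ with its image, so that
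\[
\textstyle\bigoplus_kR_k\subset P\subset\big(\bigoplus_kR_k\big)^\sharp .
\]
The sequence $\{R_k\}$ is \emph{summable} if the inclusion $\bigoplus_kR_k\to A$ extends to a bounded module map $S:P\to A$. This does not depend on the representation. If $A$ is commutative, $P$ is the ordinary product $\prod_kR_k$, and summability is the condition used in \cite{FMT}.
\end{df}

\begin{thm}\label{Tcount}
For a $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item[\rm(1)] For every countably generated Hilbert $A$-module $H$, $\Psi$ induces an isometric isomorphism of $RM(K(H))$ onto $B(H^\sharp)$.
\item[\rm(2)] $A$ is $C^*$-reflexive.
\item[\rm(3)] The right ideal $[aA]$ is reflexive for every $a\in A_+$.
\item[\rm(4)] $A$ has no summable sequence of right ideals.
\end{enumerate}
\end{thm}

\begin{proof}
We use the universal representation. By Theorem \ref{Tall}, (1) and (2) are equivalent. Clearly (2) implies (3). If (3) holds, then $\wR=R$ for all countably generated $R$, so (2) follows from the countably generated versions of Theorems \ref{Tmain} and \ref{Tall}.

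$(3)\Rightarrow(4)$. Suppose that $\{R_k\}$ is summable. Choose positive elements $e_k\in R_k$ of norm one. They are mutually orthogonal. Put $R=[aA]$, where $a=\sum2^{-k}e_k$. If $\xi\in R^\sharp$, then $e_k^{1/2}\xi\in A$, so $e_k\xi\in R_k$. Moreover $\sum_{k\le n}\xi^*e_k^2\xi\le\|\xi\|^2$. Hence
\[
G(\xi)=S\big((e_k\xi)_k\big)
\]
defines an element of $R^\dd$, and $G(e_k)=e_k^2$ has norm one. On the other hand $\|r^*e_k\|\to0$ for every $r\in R$. So $R$ is not reflexive.

$(4)\Rightarrow(3)$. Suppose that $R=[aA]$, with $0\le a\le1$, and that $\wR\ne R$. Put $q=q_R$. Let $D=\wR\cap\wR^*$ be the hereditary $C^*$-subalgebra corresponding to $\wR$. It contains $a$. Since $[DA]=\wR\ne[aA]$, the element $a$ is not strictly positive in $D$. So $D$ has a pure state $\varphi$ with $\varphi(a)=0$. By Kadison's transitivity theorem there is $h\in D$ with $0\le h\le1$ and $\varphi(h)=1$.

Put $w=h-a\in D$. Then $a\le1-w$ and $\varphi(w)=1$, so $1$ is the largest point of the spectrum of $w$. If $z\in A^{**}$ is the spectral projection of $w$ for $[1-\delta,1]$, then
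\begin{equation}\label{esmall}
\|az\|^2\le\|zaz\|\le\|z(1-w)z\|\le\delta .
\end{equation}
If $1$ were isolated in the spectrum, its spectral projection would be a nonzero $z\in D$ with $az=0$. Then $qz=0$, contrary to \eqref{ehat}. So we can choose continuous functions $f_k\ge0$, with mutually disjoint supports, such that $f_k$ is supported in $(1-4^{-k},1)$ and $f_k(w)\ne0$. Put $R_k=[f_k(w)A]$. Also put $u=g(w)\in D_+$, where $g\ge0$ is continuous, vanishes on $(-\infty,0]$ and equals $1$ on $[1/2,1]$. By the choice of $g$ and by \eqref{esmall},
\[
ur=r\quad\text{and}\quad\|ar\|\le2^{-k}\|r\|\qquad\text{for all }r\in R_k .
\]
For $\xi=\sum r_k$ in the column product $P$, the series $a\xi=\sum ar_k$ therefore converges in norm. So $a\xi\in A$, and hence $q\xi\in R^\sharp$. Thus $S(\xi)=G_u(q\xi)$ is a bounded module map $P\to A$. If $\xi$ is a finite sum, then $S(\xi)=u\xi=\xi$ by \eqref{ehat}. So $\{R_k\}$ is summable.
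\end{proof}

\begin{cor}\label{Csep}
{\rm(a)} If $A$ has no closed subspace isomorphic to $\ell^\infty$, then $A$ is $C^*$-reflexive.

{\rm(b)} If $A$ is separable, then every Hilbert $A$-module $H$ is reflexive, and $\Psi$ induces an isometric isomorphism of $RM(K(H))$ onto $B(H^\sharp)$.
\end{cor}

\begin{proof}
(a) Let $\{R_k\}$ be summable, and let $e_k\in R_k$ be positive of norm one. The linear map $j(c)=S((c_ke_k)_k)$ from $\ell^\infty$ to $A$ is bounded. Since $S$ is a module map, $j(c)e_k=c_ke_k^2$. So $\|j(c)\|\ge\|c\|$, and $j$ is an isomorphic embedding.

(b) Every $R_\varphi$ is countably generated, hence reflexive by (a). Now apply Theorem \ref{Tall}.
\end{proof}

In particular, over a separable $C^*$-algebra the modules with Hilbert dual studied in \cite{MT}, that is, those with $H^\dd=H^\sharp$, are exactly the self-dual ones.

\begin{exm}\label{Ecomm}
Let $A=C_0(\Omega)$. For $t\in\Omega$, the bounded module maps $C_0(\Omega\setminus\{t\})\to A$ are the multiplications by elements of $C_b(\Omega\setminus\{t\})$. So the conditions of Theorem \ref{Tall} fail if and only if there is a non-isolated point $t$ such that every bounded continuous function on $\Omega\setminus\{t\}$ extends continuously to $\Omega$.

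They fail for $\Omega=[0,\omega_1]$, since continuous functions on $[0,\omega_1)$ are eventually constant. Here $A$ has density $\aleph_1$. Every separable subspace of $A$ has separable dual, so $A$ is $C^*$-reflexive by Corollary \ref{Csep}(a). Thus Theorems \ref{Tall} and \ref{Tcount} describe different classes of algebras.

Now let $\Omega=\beta\N\setminus\N$, so that $A=\ell^\infty/c_0$. Under the continuum hypothesis there is no such point $t$ (\cite{FG}). It is also consistent that every point of $\Omega$ is such a point (\cite{DKM}). Hence the validity of the conditions of Theorem \ref{Tall} for $\ell^\infty/c_0$ is independent of ZFC.
\end{exm}

\section{Dense subalgebras of factors}

An infinite-dimensional von Neumann algebra $M$ has a summable sequence, namely $\{p_kM\}$ for mutually orthogonal nonzero projections $p_k$. We now prove a converse. The use of an almost disjoint family in the next lemma is borrowed from the usual proof that $c_0$ is not complemented in $\ell^\infty$.

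\begin{lem}\label{Lad}
Suppose that $M=A''$ is $\sigma$-finite and that $\{R_k\}$ is a summable sequence in $A$. There is an infinite set $\Lambda\subset\N$ such that the strong sum $\sum_{k\in\Lambda}r_k$ belongs to $A$ for every $(r_k)\in P$.
\end{lem}

\begin{proof}
Put $q_k=q_{R_k}$ and $q=\sum q_k$. For $\Lambda\subset\N$, let $P_\Lambda$ consist of the elements of $P$ supported in $\Lambda$. Lemma \ref{LPa}, applied to $\bigoplus_{k\in\Lambda}R_k\subset P_\Lambda$, shows that for $a\in A$,
\begin{equation}\label{eann}
aR_k=0\text{ for all }k\in\Lambda\quad\Longrightarrow\quad aS(P_\Lambda)=0 .
\end{equation}
Let $\xi=\sum r_k\in P$. Taking $\Lambda=\N\setminus\{k\}$ and $a\in R_k^*$, we get $aS(\xi)=ar_k$. Hence $q_kS(\xi)=r_k$, and
\[
\partial(\xi):=S(\xi)-\xi=(1-q)S(\xi)\in M .
\]

Let $\xi\in P_\Lambda$ and $\xi'\in P_{\Lambda'}$, where $\Lambda$ and $\Lambda'$ are disjoint. Then $S(\xi')^*R_k=0$ for $k\in\Lambda$, so $S(\xi')^*S(\xi)=0$ by \eqref{eann}. Since also $\xi'^*\xi=0$, we get $\partial(\xi')^*\partial(\xi)=0$. The last identity remains true when $\Lambda\cap\Lambda'$ is finite, because $\partial$ vanishes on finite sums.

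Let $p_\Lambda\in M$ be the projection onto $[\partial(P_\Lambda)X]$. As $\Lambda$ runs through an uncountable family of infinite sets with pairwise finite intersections, the projections $p_\Lambda$ are mutually orthogonal. Since $M$ is $\sigma$-finite, one of them is zero. For this $\Lambda$ we have $\xi=S(\xi)\in A$ for all $\xi\in P_\Lambda$.
\end{proof}

\begin{thm}\label{Tfactor}
Let $A$ be a weakly dense $C^*$-subalgebra of a $\sigma$-finite factor $M$ that is not of type ${\rm II}_\infty$. If $A\ne M$, then $A$ is $C^*$-reflexive.
\end{thm}

\begin{proof}
Suppose that $A$ is not $C^*$-reflexive. By Theorem \ref{Tcount} it has a summable sequence $\{R_k\}$. Take $\Lambda$ from Lemma \ref{Lad} and split it into infinite sets $\Lambda_1,\Lambda_2,\dots$. Put $J_j=\bigoplus_{k\in\Lambda_j}R_k$ and $z_j=q_{J_j}$. Each $y\in J_j$ is the sum of its components $q_{R_k}y\in R_k$. Therefore
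\begin{equation}\label{esum}
y_j\in J_j,\quad\sup_n\Big\|\sum_{j\le n}y_j^*y_j\Big\|<\infty\quad\Longrightarrow\quad\sum_jy_j\in A .
\end{equation}
Let $\omega$ be a faithful normal state of $M$, chosen to be the trace if $M$ is finite. Every projection $s\in M$ with $\omega(s)\le\omega(z_j)$ is equivalent to a subprojection of $z_j$. In the finite case this is the comparison theorem. In types ${\rm I}_\infty$ and ${\rm III}$, the projection $z_j$ is infinite and hence equivalent to $1$.

Let $\mathcal L$ be the set of strong limits of bounded increasing sequences in $A_+$. We claim that $\mathcal L\subset A$. Put $\delta_j=2^{-j}\omega(z_j)$, and let $b_1\in\mathcal L$. After subtracting an element of $A$, we may assume that $\omega(b_1)<\delta_1$. We construct inductively $y_j\in J_j$, $g_j\in A_+$ and $b_{j+1}\in\mathcal L$ such that
\begin{equation}\label{estep}
b_j=y_j^*y_j+g_j+b_{j+1},\qquad\|g_j\|\le2^{-j},\qquad\omega(b_{j+1})<\delta_{j+1}.
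\end{equation}

Given $b_j$, write $b_j=c+b'$ with $c\in A_+$, $b'\in\mathcal L$ and $\omega(b')<\delta_{j+1}/2$. Put $d=(c-2^{-j})_+$ and $g_j=c-d$. The support $s$ of $d$ satisfies $\omega(s)\le2^j\omega(c)<\omega(z_j)$. So there is a partial isometry $w\in z_jM$ with $w^*w=s$. By the Kaplansky density theorem, followed by left multiplication with an approximate identity of $J_j\cap J_j^*$, the element $w$ is a strong limit of contractions in $J_j$. Choose such a contraction $v$ with
\[
\omega\big(d-d^{1/2}v^*vd^{1/2}\big)<\delta_{j+1}/2 .
\]
Put $y_j=vd^{1/2}$ and $b_{j+1}=b'+d-y_j^*y_j$. Since $d-y_j^*y_j\in A_+$, we have $b_{j+1}\in\mathcal L$, and \eqref{estep} holds.

The sequence $\{b_j\}$ decreases strongly to $0$, because $\omega$ is faithful. By \eqref{esum}, $y=\sum y_j$ belongs to $A$. The $y_j$ have orthogonal ranges, so
\[
b_1=\sum_jy_j^*y_j+\sum_jg_j=y^*y+\sum_jg_j\in A .
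\]
This proves the claim.

Since $\omega$ is faithful and normal, the supremum of a bounded increasing net in $A_{sa}$ is the supremum of an increasing sequence taken from the net. By the claim it belongs to $A$. Kadison's theorem (2.4.4 of \cite{Ped}) says that a $C^*$-algebra of operators with this property is weakly closed. Hence $A=M$.
\end{proof}

Type ${\rm II}_\infty$ has to be excluded. The closed ideal generated by the finite projections of such a factor is proper and weakly dense. It has the summable sequence $\{p_kM\}$, where the $p_k$ are mutually orthogonal nonzero subprojections of one finite projection.

\begin{cor}\label{Csimple}
Let $A$ be a unital simple $C^*$-algebra with a tracial state. The conditions of Theorem \ref{Tcount} hold if and only if $A$ is not a ${\rm II}_1$ factor.
\end{cor}

\begin{proof}
The GNS representation of an extremal tracial state embeds $A$ as a weakly dense subalgebra of a finite factor $M$. If $A\ne M$, apply Theorem \ref{Tfactor}. If $A=M$, then either $A$ is a matrix algebra, to which Corollary \ref{Csep} applies, or $A$ is a ${\rm II}_1$ factor, which has a summable sequence.
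\end{proof}

We finish by showing that the column product in Theorem \ref{Tcount} cannot be replaced by the ordinary product.

\begin{exm}\label{EFMT}
The criterion conjectured in Section 5 of \cite{FMT} is stated there for ideals, and in the abstract of that paper for $C^*$-subalgebras. Neither form is valid for all $C^*$-algebras.

The algebra $B(\ell^2)$ is not $C^*$-reflexive, but it has no two orthogonal nonzero two-sided ideals. Passing to one-sided ideals does not help if the ordinary product is kept. Any orthogonal nonzero right ideals $R_k$ of $B(\ell^2)$ contain rank-one partial isometries $r_k$ with a common initial space. Then $\|r_1+\dots+r_n\|=\sqrt n$, so summation is unbounded for the supremum norm.

In the other direction, let $A=\ell^\infty+K(\ell^2)\subset B(\ell^2)$. It contains, canonically, the product of the mutually orthogonal hereditary $C^*$-subalgebras $\C e_{kk}$. Nevertheless $A$ is $C^*$-reflexive, by Theorem \ref{Tfactor}.
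\end{exm}

\end{document}
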